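# RIESZ DECOMPOSITION ON UNIT INTERVALS

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* Primary 06F15; secondary 03G12, 81P10.

**Abstract.** Dvurečenskij and Vetterlein proved that every pseudo effect algebra with the strong Riesz decomposition property RDP₁ is the unit interval of a partially ordered group with the same property. We show that the corresponding statement for the ordinary Riesz decomposition property RDP is false. One counterexample is an interval in a four-dimensional solvable Lie group, and another is an interval in a countable torsion-free nilpotent group of class two. Moreover, no first-order sentence characterizes the unit intervals of partially ordered groups with RDP.

## 1. Introduction.

Several classes of ordered groups are faithfully described by their unit intervals. Mundici [10] identified MV-algebras with the unit intervals of abelian lattice-ordered groups, and Dvurečenskij [4] extended this to arbitrary lattice-ordered groups. Without lattice operations, an interval carries only a partially defined product, and in the commutative case one obtains the effect algebras of Foulis and Bennett [7]. Ravindran [11] proved that an effect algebra with the Riesz decomposition property is the unit interval of an abelian group with that property.

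Dvurečenskij and Vetterlein [5], [6] introduced the noncommutative counterpart, called a *pseudo effect algebra*. In multiplicative notation, the Riesz decomposition property RDP asks that every equation $a_1a_2=b_1b_2$ have a refinement

$$a_1=c_{11}c_{12},\qquad a_2=c_{21}c_{22},\qquad b_1=c_{11}c_{21},\qquad b_2=c_{12}c_{22}.$$

Their representation theorem [6] needs the stronger property RDP₁, in which everything below $c_{12}$ must also commute with everything below $c_{21}$. It says that a pseudo effect algebra with RDP₁ is the unit interval of a partially ordered group with RDP₁. This leaves the following question, which to our knowledge has not been answered.

> *Is every pseudo effect algebra with RDP the unit interval of a partially ordered group with RDP?*

We shall show that the answer is no. The reason is that a refinement amounts to an interpolation carried out inside the centralizer of $a_1^{-1}b_1$, as explained in (4.1). An interval tests only the centralizers of small elements, and these need not resemble the centralizers of large ones.

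Consider for instance the rigid motions of the plane, with the angle recorded as a real number. A motion through a nonzero angle of less than one full turn is a rotation about some point, and it commutes with all rotations about that point. A motion through exactly one full turn may instead act as a nontrivial translation, and then it commutes only with motions through whole turns. With a suitable order this yields a group whose short intervals have RDP while its long intervals do not (5.2).

It remains to exclude that a short interval also sits in some other group which does have RDP. This is done in (3.2), and the counterexample follows in (5.3). In (6.2) we give a second one, in a nilpotent group of class two. Thus Ravindran's theorem fails already for the smallest nilpotency class that allows noncommutativity.

One might then look for an axiom between RDP and RDP₁ that describes exactly the intervals of groups with RDP. We show in (7.1) that no first-order sentence does so.

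All of our examples are intervals in groups with interpolation. We do not consider the different question of representing pseudo effect algebras in ordered groups on which no refinement condition is imposed.

## 2. Pseudo effect algebras.

We write all operations multiplicatively, so the symbols $+,0,1$ of [5] become $\cdot\,,e,u$.

**2.1. Definition.** A *pseudo effect algebra* is a set $E$ with a partial binary operation and two elements $e,u$ such that, for all $a,b,c\in E$:

(i) $(ab)c$ is defined if and only if $a(bc)$ is defined, and then they are equal;

(ii) there is exactly one $x$ with $ax=u$, and exactly one $y$ with $ya=u$;

(iii) if $ab$ is defined, then $ab=xa=by$ for some $x,y\in E$;

(iv) if $au$ or $ua$ is defined, then $a=e$.

A *po-group* is a group $G$ with a partial order invariant under left and right multiplication. Its positive cone is $G^+=\{g:g\ge e\}$. An element $u\in G^+$ is a *strong unit* if every element of $G$ lies below a power of $u$.

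For any $u\in G^+$, the interval

$$\Gamma(G,u)=\{a\in G: e\le a\le u\}$$

is a pseudo effect algebra, in which $ab$ is defined exactly when the group product satisfies $ab\le u$.

**2.2. Definition.** A *refinement* of an equation $a_1a_2=b_1b_2$ is a family $(c_{ij})_{i,j\in\{1,2\}}$ such that

$$a_i=c_{i1}c_{i2},\qquad b_j=c_{1j}c_{2j}.$$

A pseudo effect algebra has *RDP* if every such equation in it has a refinement. A po-group $G$ has *RDP* if every such equation in $G^+$ has a refinement in $G^+$.

Each factor in a product of positive elements lies below that product. Therefore, if an equation in $\Gamma(G,u)$ has a refinement in $G^+$, that refinement lies in $\Gamma(G,u)$. In particular RDP passes from $G$ to $\Gamma(G,u)$.

**2.3. Definition.** A pseudo effect algebra will be called *representable* if it is isomorphic to $\Gamma(H,v)$ for some po-group $H$ with RDP and some $v\in H^+$.

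We do not require $v$ to be a strong unit, which only strengthens the negative results below.

The next statement is classical; see Fuchs [8]. We include the proof because the order of the factors matters.

**2.4. Proposition.** *For a po-group $G$ the following are equivalent, and both hold if $G$ has RDP.*

(i) *If $x,y,z\in G^+$ and $x\le yz$, then $x=y'z'$ with $e\le y'\le y$ and $e\le z'\le z$.*

(ii) *If $x_1,x_2\le y_1,y_2$, then there is $w\in G$ with $x_1,x_2\le w\le y_1,y_2$.*

*Proof.* If $G$ has RDP, a refinement of $x(x^{-1}yz)=yz$ gives (i), with $y'=c_{11}$ and $z'=c_{12}$.

Assume (i) and let $x_1,x_2\le y_1,y_2$. Then

$$e\le x_1^{-1}y_1=(x_1^{-1}y_2)(y_2^{-1}y_1)\le (x_1^{-1}y_2)(x_2^{-1}y_1).$$

Hence $x_1^{-1}y_1=st$, with $e\le s\le x_1^{-1}y_2$ and $e\le t\le x_2^{-1}y_1$. The element $w=x_1s=y_1t^{-1}$ satisfies $x_1\le w\le y_2$ and $x_2\le w\le y_1$.

Assume (ii) and let $x,y,z$ be as in (i). Choose $w$ with $e,xz^{-1}\le w\le x,y$, and take $y'=w$ and $z'=w^{-1}x$. □

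When these conditions hold we say that $G$ has *interpolation*. By induction, (i) then holds for any finite number of factors.

## 3. Recovering the cone from an interval.

Our aim here is to show that, in the presence of interpolation, an interval determines the monoid it generates. The argument is a variant of Baer's word technique [1], which is also used in [6], and of the presentation of a monoid by a Garside germ [2]. Interpolation takes the place of least common multiples.

Denote by $P(G,u)$ the submonoid of $G^+$ generated by $\Gamma(G,u)$.

**3.1. Proposition.** *Let $G$ be a po-group with interpolation, let $u\in G^+$, and let $M$ be a monoid. Suppose that $\varphi:\Gamma(G,u)\to M$ sends $e$ to the identity and satisfies $\varphi(ab)=\varphi(a)\varphi(b)$ whenever $ab\le u$. Then $\varphi$ extends uniquely to a homomorphism $P(G,u)\to M$.*

*Proof.* It suffices to prove that an equality

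$$m=a_1\cdots a_p=b_1\cdots b_q,\qquad a_i,b_j\in\Gamma(G,u),$$

implies

$$\varphi(a_1)\cdots\varphi(a_p)=\varphi(b_1)\cdots\varphi(b_q).$$

We use induction on $(p,q)$ in the lexicographic order. If $p=0$ or $q=0$, then $m=e$, so every factor equals $e$ and the claim holds.

Let $p,q\ge1$. By interpolation there is $w$ with

$$a_1,b_1\le w\le u,m.$$

The elements $w$, $a'=a_1^{-1}w$ and $b'=b_1^{-1}w$ belong to $\Gamma(G,u)$. Since

$$e\le w^{-1}m\le a_1^{-1}m=a_2\cdots a_p,$$

we may use (2.4.i) to write $w^{-1}m=f_2\cdots f_p$, with $e\le f_i\le a_i$. When $p=1$ this is the empty product. We now have

$$a_2\cdots a_p=a'f_2\cdots f_p,\qquad b'f_2\cdots f_p=b_2\cdots b_q.$$

These equalities have lengths $(p-1,p)$ and $(p,q-1)$, so the induction hypothesis applies to both. As $\varphi(a_1)\varphi(a')=\varphi(w)=\varphi(b_1)\varphi(b')$, we obtain

$$
\begin{aligned}
\varphi(a_1)\cdots\varphi(a_p)
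&=\varphi(a_1)\varphi(a')\varphi(f_2)\cdots\varphi(f_p)\\
&=\varphi(b_1)\varphi(b')\varphi(f_2)\cdots\varphi(f_p)\\
&=\varphi(b_1)\cdots\varphi(b_q).\qquad\square
\end{aligned}
$$

**3.2. Theorem.** *Let $G$ be a po-group with interpolation and with a strong unit $u$. Then $\Gamma(G,u)$ is representable if and only if $G$ has RDP.*

*Proof.* One implication is immediate. For the other, suppose that $\Gamma(G,u)\cong\Gamma(H,v)$, where $H$ has RDP. By (2.4), $H$ has interpolation. Applying (3.1) to the isomorphism and to its inverse, we get homomorphisms in both directions between $P(G,u)$ and $P(H,v)$. They are mutually inverse on generators, so these monoids are isomorphic.

By (2.4.i), every positive element of $H$ lying below an element of $P(H,v)$ belongs to $P(H,v)$. Hence every equation $a_1a_2=b_1b_2$ in $P(H,v)$ has a refinement in that monoid, and the same is then true of $P(G,u)$.

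Finally, each element of $G^+$ lies below a power of $u$, so (2.4.i) gives $P(G,u)=G^+$. Thus $G$ has RDP. □

## 4. Refinements and centralizers.

We next isolate what RDP requires beyond interpolation. The centralizer of an element $k$ will be denoted $C(k)$.

**4.1. Proposition.** *Let $a_1a_2=b_1b_2$ be an equation in the positive cone of a po-group, and put $k=a_1^{-1}b_1$. The equation has a refinement in the positive cone if and only if there is $d\in C(k)$ such that*

$$e,\ k^{-1}\ \le\ d\ \le\ a_1,\ b_2. \tag{4.1.1}$$

*Proof.* Write $d=c_{12}$. The three equations $a_1=c_{11}c_{12}$, $b_1=c_{11}c_{21}$ and $b_2=c_{12}c_{22}$ are equivalent to

$$c_{11}=a_1d^{-1},\qquad c_{21}=dk,\qquad c_{22}=d^{-1}b_2.$$

All four entries are positive exactly when (4.1.1) holds. Since $a_2=kb_2$, the remaining equation $a_2=c_{21}c_{22}$ says that $k=dkd^{-1}$. □

We shall use orders pulled back from the strict ordering of the plane, a familiar device in the theory of abelian interpolation groups [9]. For $\xi,\eta\in\mathbb R^2$, write $\xi\ll\eta$ if both coordinates of $\eta-\xi$ are strictly positive.

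**4.2. Definition.** Let $G$ be a group and let $\tau:G\to\mathbb R^2$ be a homomorphism with dense image. The *strict order* defined by $\tau$ is given by

$$g\le h\iff g=h\ \text{ or }\ \tau(g)\ll\tau(h).$$

This makes $G$ a po-group, and every $u$ with $\tau(u)\gg0$ is a strong unit. For the rest of this section $G$ carries such an order.

**4.3. Proposition.** *$G$ has interpolation.*

*Proof.* Let $x_1,x_2\le y_1,y_2$. If some $x_i$ equals some $y_j$, that element interpolates. Otherwise $\tau(x_i)\ll\tau(y_j)$ for all $i,j$. The set of $\xi$ with

$$\tau(x_1),\tau(x_2)\ll\xi\ll\tau(y_1),\tau(y_2)$$

is then a nonempty open rectangle, and it meets $\tau(G)$. □

**4.4. Proposition.** *Let $a_1a_2=b_1b_2$ in $G^+$, and put $k=a_1^{-1}b_1$. The equation has a refinement in $G^+$ in each of the following cases:*

(i) *$a_1$ and $b_1$ are comparable;*

(ii) *$\tau(C(k))$ is dense in $\mathbb R^2$;*

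(iii) *$\tau(k)=0$, and $(\varepsilon,\varepsilon)\in\tau(C(k))$ for every $\varepsilon>0$.*

*Proof.* Since $a_1k=b_1$ and $kb_2=a_2$ are positive, we always have $e,k^{-1}\le a_1,b_2$. In case (i), the larger of $e$ and $k^{-1}$ therefore satisfies (4.1.1), and it commutes with $k$.

We may now assume that $a_1$ and $b_1$ are incomparable. Then none of $a_1,a_2,b_1,b_2$ equals $e$, so their images under $\tau$ are all $\gg0$. It follows that

$$R=\{\xi\in\mathbb R^2:\ 0,-\tau(k)\ll\xi\ll\tau(a_1),\tau(b_2)\}$$

is a nonempty open rectangle. In case (ii) it meets $\tau(C(k))$ by density. In case (iii) it contains $(\varepsilon,\varepsilon)$ for small $\varepsilon>0$, so again it meets $\tau(C(k))$. Any $d\in C(k)$ with $\tau(d)\in R$ satisfies (4.1.1). □

## 5. Motions of the plane.

Let $G=\mathbb C\times\mathbb R\times\mathbb R$, with the product

$$(z,\theta,t)(z',\theta',t')=\big(z+\exp(2\pi i\theta)z',\ \theta+\theta',\ t+t'\big).$$

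This is the direct product of $\mathbb R$ with the universal cover of the group of orientation-preserving motions of the plane. The latter is the standard example of a simply connected solvable Lie group whose exponential map is not onto (see [3]). The elements missed by that map will be responsible for the failure of RDP.

Give $G$ the strict order defined by the surjective homomorphism

$$\tau(z,\theta,t)=(t+\theta,\ t-\theta).$$

Thus

$$G^+=\{e\}\cup\{(z,\theta,t):t>|\theta|\}.$$

**5.1. Definition.** For $r>0$, put $u_r=(0,0,r)$ and $E_r=\Gamma(G,u_r)$.

Each $u_r$ is a central strong unit, and

$$E_r=\{e,u_r\}\cup\{(z,\theta,t):|\theta|<t<r-|\theta|\}.$$

In particular every element of $E_r$ has $|\theta|<r/2$.

**5.2. Theorem.** *$E_r$ has RDP if and only if $r\le1$.*

*Proof.* Suppose that $r\le1$, and let $a_1a_2=b_1b_2$ in $E_r$. Write $k=a_1^{-1}b_1=(z,\theta,t)$. Then $|\theta|<r\le1$.

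**Case 1:** $\theta\ne0$. Since $\theta$ is not an integer, we may put $p=z/(1-\exp(2\pi i\theta))$. The map

$$\mathbb R^2\to G,\qquad (\phi,s)\mapsto\big((1-\exp(2\pi i\phi))p,\ \phi,\ s\big)$$

is a homomorphism. Its image is an abelian subgroup which contains $k$ and which $\tau$ maps onto $\mathbb R^2$. Hence (4.4.ii) applies.

**Case 2:** $\theta=0$ and $t\ne0$. Either $k$ or $k^{-1}$ is positive, so (4.4.i) applies.

**Case 3:** $\theta=t=0$. Here $\tau(k)=0$, and the central element $u_\varepsilon$ has image $(\varepsilon,\varepsilon)$. Hence (4.4.iii) applies.

This proves that $E_r$ has RDP.

Now suppose that $r>1$, and let $\rho=\min\{r,2\}$. Put

$$a_1=\left(0,-\tfrac12,\tfrac\rho2\right),\qquad k=(1,1,0),\qquad b_1=a_1k,$$

and let $a_2=a_1^{-1}u_\rho$ and $b_2=b_1^{-1}u_\rho$. Each of $a_1,a_2,b_1,b_2$ has $|\theta|=1/2$ and $t=\rho/2>1/2$, so each is positive. Thus

$$a_1a_2=b_1b_2=u_\rho$$

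is an equation in $E_r$.

If it had a refinement, there would be $d=(w,\phi,s)\in C(k)$ satisfying (4.1.1). The first coordinates of $dk$ and $kd$ are $w+\exp(2\pi i\phi)$ and $1+w$, so $\phi$ is an integer. Positivity of $d$ and $dk$ gives

$$s\ge\max\{|\phi|,|\phi+1|\}\ge1,$$

while $d\le a_1$ gives

$$\tfrac\rho2-s\ge\left|\phi+\tfrac12\right|\ge\tfrac12.$$

Hence $\rho\ge3$, a contradiction. □

We can now answer the question raised in the introduction.

**5.3. Theorem.** *For $0<r\le1$, the pseudo effect algebra $E_r$ has RDP, but it is not isomorphic to $\Gamma(H,v)$ for any po-group $H$ with RDP and any $v\in H^+$.*

*Proof.* By (5.2), $E_r$ has RDP and $E_2$ does not. The latter shows that $G$ does not have RDP. Since $G$ has interpolation by (4.3), and $u_r$ is a strong unit, (3.2) shows that $E_r$ is not representable. □

**5.4. Remark.** The failure can be postponed to any prescribed power of the unit. If $u=u_{1/n}$, then $\Gamma(G,u^j)=E_{j/n}$, which has RDP exactly when $j\le n$.

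## 6. A nilpotent example.

Rotations are not essential to the argument. We now build a countable group in which the small elements are given large centralizers by hand.

We first construct a free abelian group $V$ with basis $B_0\sqcup B_1\sqcup\cdots$, together with a homomorphism $\tau:V\to\mathbb Q^2$. Let $B_0$ consist of an element $x$ with $\tau(x)=(1,-1)$ and, for each $q\in\mathbb Q^2$, one further element with image $q$.

Call a vector $v$ *small* if $v\ne0$ and $\tau(v)\in(-1,1)^2$. Suppose that $B_0,\dots,B_n$ have been chosen. For every small $v$ in their integer span and every $q\in\mathbb Q^2$, put into $B_{n+1}$ a new element $y$, set $\tau(y)=q$, and write $v_y=v$. All these sets are countable.

In the rational vector space $\Lambda^2(V\otimes\mathbb Q)$, let $W$ be the span of

$$\{v_y\wedge y:\ y\in B_n,\ n\ge1\},$$

and let $Z=\Lambda^2(V\otimes\mathbb Q)/W$. Make $N=V\times Z$ into a group by

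$$(v,\alpha)(w,\beta)=\big(v+w,\ \alpha+\beta+[v\wedge w]\big),$$

where the brackets denote the class modulo $W$. This group is countable, torsion-free and nilpotent of class at most two. The elements $(v,\alpha)$ and $(w,\beta)$ commute if and only if $v\wedge w\in W$.

**6.1. Lemma.** *The centralizer of $(x,0)$ in $N$ is $\mathbb Zx\times Z$.*

*Proof.* The set $\mathbb Zx\times Z$ clearly centralizes $(x,0)$. Conversely, suppose that $w\in V$ and

$$x\wedge w=\sum_{y\in S}\lambda_y\,v_y\wedge y,$$

where $S$ is a finite subset of $\bigcup_{n\ge1}B_n$ and all $\lambda_y$ are nonzero rationals.

If $S$ is nonempty, choose $y\in S\cap B_n$ with $n$ as large as possible, and let $f$ be the coordinate functional of $y$. Then $f$ vanishes on $x$, on $S\setminus\{y\}$, and on every $v_{y'}$ with $y'\in S$. Applying the linear map

$$p\wedge q\mapsto f(q)p-f(p)q,$$

we obtain $f(w)x=\lambda_yv_y$. Since $x$ is a basis element of $V$, it follows that $v_y=jx$ for a nonzero integer $j$. But then $\tau(v_y)=(j,-j)$, so $v_y$ is not small, a contradiction.

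Therefore $S$ is empty. Hence $x\wedge w=0$, and $w\in\mathbb Zx$. □

In particular $N$ is not abelian. Give it the strict order defined by $\tau(v,\alpha)=\tau(v)$, and choose $u\in N$ with $\tau(u)=(1,1)$.

**6.2. Theorem.** *The countable pseudo effect algebra $\Gamma(N,u)$ has RDP and is not representable.*

*Proof.* Let $a_1a_2=b_1b_2$ in $\Gamma(N,u)$, and write $k=a_1^{-1}b_1=(v,\alpha)$. By (4.4.i) we may assume that $a_1$ and $b_1$ are incomparable. Then neither equals $e$ or $u$, so their images lie in $(0,1)^2$, and $\tau(v)\in(-1,1)^2$.

If $v=0$, then $k$ is central. Otherwise $v$ is small, and for each $q\in\mathbb Q^2$ there is a basis element $y$ with $v_y=v$ and $\tau(y)=q$. The element $(y,0)$ commutes with $k$. In both cases $\tau(C(k))=\mathbb Q^2$, so (4.4.ii) provides a refinement. Thus $\Gamma(N,u)$ has RDP.

Next put $k=(x,0)$ and consider the equation

$$u^2\cdot(ku^2)=(u^2k)\cdot u^2.$$

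Its factors have images $(2,2)$ or $(3,1)$, so they are positive. By (6.1) we have $\tau(C(k))=\mathbb Z(1,-1)$, so the only positive element of $C(k)$ is $e$. Since $k^{-1}\not\le e$, no element of $C(k)$ satisfies (4.1.1). Hence $N$ does not have RDP, and the conclusion follows from (4.3) and (3.2). □

## 7. Axioms for representability.

We regard a pseudo effect algebra as a first-order structure with constants $e,u$ and a ternary relation expressing $ab=c$. Both RDP and RDP₁ are sentences in this language. The first is necessary for representability, and the second is sufficient by [6].

**7.1. Theorem.** *Every first-order sentence which holds in all representable pseudo effect algebras also holds in $E_{1/n}$ for all sufficiently large $n$. Consequently no first-order sentence characterizes representability among pseudo effect algebras with RDP.*

*Proof.* Suppose that such a sentence fails in $E_{1/n}$ for infinitely many $n$, and let $\mathcal U$ be a free ultrafilter containing the set of these $n$. By Łoś's theorem the sentence fails in the ultraproduct

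$$E=\prod_nE_{1/n}\big/\mathcal U.$$

We obtain a contradiction by showing that $E$ is representable.

Let $G^{\mathcal U}$ be the ultrapower of the po-group of section 5, and let $v$ be the class of the sequence $(u_{1/n})_n$. The subgroup

$$H=\{g\in G^{\mathcal U}:\ v^{-j}\le g\le v^j\ \text{ for some } j\in\mathbb N\},$$

with the induced order, has $v$ as a strong unit, and $E\cong\Gamma(H,v)$.

An equation $a_1a_2=b_1b_2$ in $H^+$ lies in $\Gamma(H,v^j)$ for some $j\ge1$, and

$$\Gamma(H,v^j)\cong\prod_nE_{j/n}\big/\mathcal U.$$

By (5.2), $E_{j/n}$ has RDP for all $n\ge j$. Hence this ultraproduct has RDP, and the equation has a refinement. So $H$ has RDP and $E$ is representable.

The last assertion follows because, by (5.3), every $E_{1/n}$ has RDP and none is representable. □
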